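\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\usepackage{hyperref}

\title{The two periodic Aztec diamond and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the double contour integral formula of Duits and
Kuijlaars for the correlation kernel of the two periodic Aztec diamond.
Kasteleyn's theorem turns the problem into a first order recurrence with one
unknown polynomial vector. After multiplication by an explicit matrix, this
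vector becomes a rational function with a single pole and a known principal
part, and Cauchy's formula produces the kernel. No orthogonal polynomials,
Riemann-Hilbert problems, Wiener-Hopf factorizations or theta functions are
needed. The argument also applies to every even size of the diamond, and to
weights that vary arbitrarily from level to level.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

We reprove the formula of Duits and Kuijlaars \cite[Theorem 2.2]{DK} for the
correlation kernel of the two periodic Aztec diamond. The only result about
tilings that we quote is Kasteleyn's theorem. Beyond that we use a first order
recurrence, the eigenvalues of one $2 \times 2$ matrix, and Cauchy's integral
formula.

The Aztec diamond goes back to \cite{EKLP}. With two periodic weights a large
random tiling has a gas region in addition to the solid and liquid regions.
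Chhita and Young \cite{CY} found a generating function for the inverse
Kasteleyn matrix of this model, and Chhita and Johansson \cite{CJ} brought it
into a form that allows for asymptotics. Duits and Kuijlaars then obtained a
compact double integral for the kernel of an associated particle system, on
which all of their asymptotic results are based.

Several routes to this formula are known. The one in \cite{DK} passes through
non-intersecting paths on a double Aztec diamond, the Eynard-Mehta theorem,
matrix valued orthogonal polynomials, and four transformations of a
$4 \times 4$ Riemann-Hilbert problem. Berggren and Duits \cite{BD} gave a second
proof. They let the number of paths tend to infinity, construct Wiener-Hopf
factorizations of a regularized symbol, and then remove the regularization. See
\cite{Be,BB,CD,KP,S1,S2} for extensions and simplifications of that method.
A more direct route is to write down the inverse Kasteleyn matrix and to verify
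it. This was done for one periodic weights in \cite{CJY}, and for Fock's
weights by Boutillier and de Tili\`ere \cite{BdT}, see also \cite{BBG}. Fock's
weights include the two periodic ones. However, that approach rests on theta
functions and prime forms, and to reach the formula of \cite{DK} one still has
to parametrize the weights and to translate the answer into matrix form.

In the proof given here the formula is derived and need not be known in
advance. We fix one argument of the kernel and collect its values on level $m$
of the diamond in a polynomial row vector $u_m(z)$. Apart from one source term,
$u_{m+1}$ is the product of $u_m$ with a fixed matrix $A(z)$. The two ends of
the diamond tell us that $u_0$ has degree less than $N$ and that $u_{2N}$ has
no pole at $z=1$. The first fact says that
\[ \frac{u_0(z) A^N(z)}{z^{N/2} (z-1)^N} \]
is equal to its principal part at $z=1$. The second fact determines this
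principal part, by means of the one line identity \eqref{eq:key}. This step
takes the place of the Riemann-Hilbert analysis, the factorizations, and the
verification in the proofs mentioned above.

Most of the ingredients have appeared before. The matrices $A$ and $F$, the
properties in Lemma \ref{lem:AF}, and the normalizing factor displayed above
are all in \cite{DK}, where they serve to solve the Riemann-Hilbert problem.
The passage from the Kasteleyn matrix to correlation functions is due to Kenyon
\cite{Ke1}. The equations for the inverse Kasteleyn matrix are read as a
recurrence for generating functions in \cite{CY}, where the boundary values
come from the domino shuffle, and the Kasteleyn matrix is related to transition
matrices in \cite{BB,CD}. Close in spirit is also the recent preprint
\cite{Tau}, which inverts Kasteleyn matrices with sheaf cohomology and a Cauchy
kernel, and illustrates this on the uniform Aztec diamond. Our contribution is
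the observation that the boundary values of the recurrence follow at once from
a partial fraction expansion.

The model and the results are stated in Section \ref{sec:results}. We derive
the recurrence in Section \ref{sec:kasteleyn} and solve it in Section
\ref{sec:analysis}, and these two sections contain the complete proof. Section
\ref{sec:levels} treats level dependent weights.

\section{Statement of results} \label{sec:results}

\subsection{Definition of the model}

The Aztec diamond of size $2N$ consists of the unit squares with centers
$(s,t) \in (\mathbb Z + \frac12)^2$ such that $|s|+|t| \leq 2N$. A square is
black if $s+t$ is even, and white otherwise. A domino is a pair of adjacent
squares. It is of type West, South, East or North if its white square lies,
respectively, above, to the right of, below, or to the left of its black
square.

Let $a, b > 0$ with $ab=1$, and put $\alpha = a^2$ and $\beta = b^2$.

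\begin{definition} \label{def:model}
A horizontal domino with center $(k, l+\frac12)$ has weight $a$ for even $k$ and
weight $b$ for odd $k$. A vertical domino with center $(k+\frac12, l)$ has
weight $b$ for even $l$ and weight $a$ for odd $l$. The probability
$\mathcal P$ of a tiling is proportional to the product of the weights of its
dominos.
\end{definition}

\subsection{Particle system and correlation kernel}

We give the label $(m,n)$ to the square with center
\begin{equation} \label{eq:coordinates}
  (s,t) = \left( m-n-\tfrac12, \ m+n+\tfrac12 - 2N \right).
\end{equation}
The black squares then form the set
\[ \mathcal B_N = \{0, \ldots, 2N\} \times \{0, \ldots, 2N-1\}, \]
and the white squares have half-integer labels with
$\frac12 \leq m \leq 2N-\frac12$ and $-\frac12 \leq n \leq 2N - \frac12$.

The particles of a tiling are the black squares of its West and South dominos.
They form a random set $\mathcal X \subset \mathcal B_N$. This set is
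determinantal with correlation kernel $K_N$ if
\[ \mathcal P[ \mathcal S \subset \mathcal X ]
   = \det \left[ K_N(v;v') \right]_{v,v' \in \mathcal S}
   \qquad \text{for all } \mathcal S \subset \mathcal B_N. \]
As in \cite{DK} we group the values of the kernel in blocks
\begin{equation} \label{eq:block}
  \mathbb K_N(m,n;m',n') =
  \begin{pmatrix} K_N(m,n;m',n') & K_N(m,n+1;m',n') \\
  K_N(m,n;m',n'+1) & K_N(m,n+1;m',n'+1) \end{pmatrix},
\end{equation}
and we use the matrices
\begin{equation} \label{eq:defA}
  A(z) = \frac{1}{z-1} \begin{pmatrix} 2\alpha z & \alpha(z+1) \\
  \beta z(z+1) & 2 \beta z \end{pmatrix}
\end{equation}
and
\begin{equation} \label{eq:defF}
  F(z) = \frac12 I_2 + \frac{1}{2\sqrt{z(z+\alpha^2)(z+\beta^2)}}
  \begin{pmatrix} (\alpha-\beta) z & \alpha(z+1) \\
  \beta z(z+1) & -(\alpha-\beta) z \end{pmatrix}.
\end{equation}
We need $F$ only in the right half-plane, where we take the analytic branch of
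the square root that is positive for $z>0$.

Let $\gamma_1$ be a simple closed contour around $1$ in the right half-plane,
and let $\gamma_{0,1}$ be a simple closed contour with $0$ and $\gamma_1$ in
its interior. Both have positive orientation. We write $\chi_{m>m'}$ for the
number that is $1$ if $m > m'$ and $0$ otherwise.

\begin{theorem}[Duits and Kuijlaars] \label{thm:main}
Let $N$ be even. Then $\mathcal X$ is determinantal, with a correlation kernel
that is given for even $m+n$ and $m'+n'$ by
\begin{multline} \label{eq:main}
  \mathbb K_N(m,n;m',n') =
  - \frac{\chi_{m>m'}}{2\pi i} \oint_{\gamma_{0,1}} A^{m-m'}(z)
    z^{(m'+n')/2-(m+n)/2} \frac{dz}{z} \\
  + \frac{1}{(2\pi i)^2} \oint_{\gamma_{0,1}} \frac{dz}{z}
    \oint_{\gamma_1} \frac{dw}{z-w} A^{N-m'}(w) F(w) A^{-N+m}(z) \\
  \times \frac{z^{N/2}(z-1)^N}{w^{N/2}(w-1)^N}
    \frac{w^{(m'+n')/2}}{z^{(m+n)/2}}.
\end{multline}
\end{theorem}

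\begin{remark} \label{rem:boundary}
At the edge of the diamond some entries of \eqref{eq:block} refer to a square
outside $\mathcal B_N$ and are undefined. We prove \eqref{eq:main} for every
entry whose two squares are in $\mathcal B_N$. This includes the extreme levels
$0$ and $2N$, as well as the blocks with $n=-1$ or $n'=-1$, so that all values
of $K_N$ are covered.
\end{remark}

\subsection{Level dependent weights}

The following extension is not needed for Theorem \ref{thm:main}, but it comes
at little extra cost. Take positive numbers $\alpha_0, \ldots, \alpha_{2N-1}$.
A West or South domino with black square $(m,n)$ now has weight $\alpha_m$ if
$m+n$ is even and weight $\alpha_m^{-1}$ if $m+n$ is odd. The East and North
dominos have weight $1$. We will see in Section \ref{subsec:weights} that the
choice $\alpha_m = \alpha$ gives the measure of Definition \ref{def:model}.
Related models were studied by the Wiener-Hopf method in \cite{Be,S1,S2}.

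Let $A_m$ be the matrix \eqref{eq:defA} with $\alpha_m, \alpha_m^{-1}$ in place
of $\alpha, \beta$. For $k<l$ put $A_{k,l} = A_k A_{k+1} \cdots A_{l-1}$ and
$A_{l,k} = A_{k,l}^{-1}$, and put $A_{k,k} = I_2$. We also define
\begin{equation} \label{eq:defS}
  S(z) = \begin{pmatrix} 0 & 1 \\ z & 0 \end{pmatrix}, \qquad
  \widetilde F = \frac{A_{N,2N} A_{0,N}}{\tr (A_{N,2N} A_{0,N})}.
\end{equation}

\begin{theorem} \label{thm:levels}
Let $N \geq 1$ be even or odd, and let $\gamma_1$ be a small enough circle
around $1$. For the level dependent weights $\mathcal X$ is determinantal, and
for $m+n = 2x$ and $m'+n' = 2x'$ with integers $x, x'$ we have
\begin{multline} \label{eq:levels}
  \mathbb K_N(m,n;m',n') =
  - \frac{\chi_{m>m'}}{2\pi i} \oint_{\gamma_{0,1}} A_{m',m}(z)
    z^{x'-x} \frac{dz}{z} \\
  + \frac{1}{(2\pi i)^2} \oint_{\gamma_{0,1}} \frac{dz}{z}
    \oint_{\gamma_1} \frac{dw}{z-w}
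    A_{m',N}(w) \widetilde F(w) S^{-N}(w) S^N(z) A_{N,m}(z) \\
  \times \frac{(z-1)^N}{(w-1)^N} \frac{w^{x'}}{z^{x}}.
\end{multline}
If $\alpha_m = \alpha$ for all $m$, then $\widetilde F$ may be replaced by $F$.
\end{theorem}

For even $N$ we have $S^{-N}(w) S^N(z) = (z/w)^{N/2} I_2$, in agreement with
\eqref{eq:main}.

\section{The Kasteleyn matrix} \label{sec:kasteleyn}

\subsection{Weights} \label{subsec:weights}

We call $m$ the level of the square $(m,n)$, and we call the integer $h = m+n$
its height. From \eqref{eq:coordinates} and Definition \ref{def:model} we read
off the dominos that can cover a black square of level $m$ and height $h$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{white square} & \multicolumn{2}{c}{weight} \\
 type & level & height & $h$ even & $h$ odd \\ \hline
 West  & $m+\frac12$ & $h+1$ & $a$ & $b$ \\
 South & $m+\frac12$ & $h$   & $a$ & $b$ \\
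 East  & $m-\frac12$ & $h-1$ & $b$ & $a$ \\
 North & $m-\frac12$ & $h$   & $b$ & $a$
\end{tabular}
\end{center}
The first two lie inside the diamond exactly when $m < 2N$, and the last two
exactly when $m > 0$.

A tiling covers each black square once. We may therefore divide the weights of
the dominos at a black square by $b$ if $h$ is even, and by $a$ if $h$ is odd,
without changing $\mathcal P$. From now on we use these new weights. They are
$\alpha$ ($h$ even) or $\beta$ ($h$ odd) for West and South dominos, and $1$
for East and North dominos.

\subsection{Determinantal point process}

We use Kasteleyn's theorem \cite{Ka} in the following form, see also
\cite[Section~3]{Ke2}.

\begin{theorem}[Kasteleyn] \label{thm:kasteleyn}
Assign to each domino $d$ in the Aztec diamond a number $\omega(d)$ and a sign
$\epsilon(d)$, such that the signs of the four dominos in any $2 \times 2$
block of squares have product $-1$. Let $\mathbf M$ be the matrix with rows
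indexed by the black squares and columns by the white squares, whose entry is
$\epsilon(d) \omega(d)$ if the two squares form a domino $d$, and zero
otherwise. Then
\[ \det \mathbf M = \pm \sum_{\mathcal T} \prod_{d \in \mathcal T} \omega(d), \]
where the sum is over all tilings and the sign does not depend on $\omega$.
\end{theorem}

Every $2 \times 2$ block contains exactly one North domino, so we may take
$\epsilon = -1$ for North dominos and $\epsilon = 1$ for all others. We take
for $\omega$ the new weights. They are positive and a tiling exists, and
therefore $\mathbf M$ is invertible. Let $\mathbf M_+$ be the part of
$\mathbf M$ that comes from the West and South dominos.

\begin{lemma} \label{lem:kernel}
The set $\mathcal X$ is determinantal with correlation kernel
\begin{equation} \label{eq:defK}
  K_N(v;v') = \left( \mathbf M_+ \mathbf M^{-1} \right)(v',v).
\end{equation}
\end{lemma}

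\begin{proof}
Let $\mathbf T = \diag(t_v)_{v \in \mathcal B_N}$. Passing from $\mathbf M$ to
$\mathbf M + \mathbf T \mathbf M_+$ multiplies the weights of the West and
South dominos at $v$ by $1+t_v$. Hence by Theorem \ref{thm:kasteleyn}
\[ \mathbb E \Big[ \prod_{v \in \mathcal X} (1+t_v) \Big]
   = \frac{\det(\mathbf M + \mathbf T \mathbf M_+)}{\det \mathbf M}
   = \det \left( I + \mathbf T \mathbf M_+ \mathbf M^{-1} \right). \]
The coefficient of $\prod_{v \in \mathcal S} t_v$ is
$\mathcal P[\mathcal S \subset \mathcal X]$ on the left. On the right it is the
principal minor of $\mathbf M_+ \mathbf M^{-1}$ indexed by $\mathcal S$, which
is invariant under transposition.
\end{proof}

\subsection{Transition matrix} \label{subsec:transition}

Put $e_0 = (1,0)$ and $e_1 = (0,1)$. We encode a function on the squares of one
level as a row vector of polynomials, in which the value at height $2x+j$,
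$j \in \{0,1\}$, is the coefficient of $z^x e_j$. Raising all heights by one
then amounts to multiplication on the right by the matrix $S$ from
\eqref{eq:defS}.

Let $u$ be a row vector indexed by $\mathcal B_N$, and let
$u_0, \ldots, u_{2N}$ be its encodings on the levels $0, \ldots, 2N$. By
Section \ref{subsec:weights}, for $0 \leq m < 2N$, the vectors $u \mathbf M_+$
and $u \mathbf M$ are encoded on level $m+\frac12$ by
\begin{equation} \label{eq:action}
  u_m B \qquad \text{and} \qquad u_m B - u_{m+1} C,
\end{equation}
respectively, where
\[ B = \begin{pmatrix} \alpha & 0 \\ 0 & \beta \end{pmatrix} (I_2 + S)
     = \begin{pmatrix} \alpha & \alpha \\ \beta z & \beta \end{pmatrix},
   \qquad
   C = I_2 - S^{-1} = \begin{pmatrix} 1 & -1/z \\ -1 & 1 \end{pmatrix}. \]
Multiplying out, we find $AC = B$, that is, $BC^{-1} = A$.

\begin{proposition} \label{prop:recurrence}
Fix $v' \in \mathcal B_N$ of level $m'$ and height $2x'+j'$, with
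$j' \in \{0,1\}$. Let $u(v) = K_N(v;v')$ and put
$r(z) = z^{x'} e_{j'} A^{-m'}(z)$. Then
\begin{equation} \label{eq:solution}
  u_m = \left( u_0 - \chi_{m>m'} \, r \right) A^m, \qquad m = 0, \ldots, 2N,
\end{equation}
and
\begin{enumerate}
\item[\rm (a)] $u_0$ is a polynomial of degree at most $N-1$,
\item[\rm (b)] $(u_0 - r) A^{2N}$ has no pole at $z=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:defK} we have $u \mathbf M = \delta_{v'} \mathbf M_+$, where
$\delta_{v'}$ is the indicator of $v'$. Because of \eqref{eq:action} this means
$u_m B - u_{m+1} C = \delta_{m,m'} z^{x'} e_{j'} B$, or
\[ u_{m+1} = \left( u_m - \delta_{m,m'} z^{x'} e_{j'} \right) A,
   \qquad 0 \leq m < 2N. \]
Iteration gives \eqref{eq:solution}. Part (a) holds because the heights on
level $0$ are $0, \ldots, 2N-1$. By \eqref{eq:solution}, the vector in part (b)
is the polynomial $u_{2N}$ if $m' < 2N$, and it is the polynomial
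$u_{2N} - z^{x'} e_{j'}$ if $m' = 2N$.
\end{proof}

\section{Analysis of the recurrence} \label{sec:analysis}

It remains to find $u_0$ from the properties (a) and (b). We already know that
$u_0$ exists, and so there will be nothing to verify afterwards.

\subsection{Eigenvalues}

\begin{lemma} \label{lem:AF}
\begin{enumerate}
\item[\rm (a)] $A^2(z)/z$ is analytic in $\mathbb C \setminus \{1\}$ and
bounded as $z \to \infty$.
\item[\rm (b)] $A^N (I_2 - F)$ and $A^{-N} F$ are both $O((z-1)^N)$ as
$z \to 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{eq:defA} and $\alpha\beta=1$ we get $\det A = -z$ and
$\tr A = 2(\alpha+\beta) z/(z-1)$. The Cayley-Hamilton theorem gives
\[ \frac{A^2(z)}{z} = I_2 + \frac{2(\alpha+\beta)}{z-1} A(z), \]
and part (a) follows since $A(z) = O(z)$ as $z \to \infty$.

Write \eqref{eq:defF} as $F = \frac12 (I_2 + H/\sigma)$, where $\sigma$ is the
square root. Then $H^2 = \sigma^2 I_2$ and $(z-1) A = (\alpha+\beta) z I_2 + H$.
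It follows that
\[ A F = \mu_+ F, \qquad A (I_2-F) = \mu_- (I_2-F), \qquad
   \mu_{\pm} = \frac{(\alpha+\beta) z \pm \sigma}{z-1}. \]
Since $\sigma(1) = \alpha + \beta$, the eigenvalue $\mu_+$ has a simple pole at
$1$. Since $\mu_+ \mu_- = \det A = -z$, the eigenvalue $\mu_-$ has a simple zero
there. Part (b) follows, because $F$ is analytic at $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{subsec:proof}

\begin{proof}
Let $u_0$ and $r$ be as in Proposition \ref{prop:recurrence}, and put
\[ G(z) = \frac{u_0(z) A^N(z)}{z^{N/2} (z-1)^N}. \]
Since $N$ is even, Lemma \ref{lem:AF} (a) and Proposition
\ref{prop:recurrence} (a) show that $G$ is analytic in
$\mathbb C \setminus \{1\}$ and vanishes at infinity. By Cauchy's formula,
\begin{equation} \label{eq:cauchy}
  G(z) = \frac{1}{2\pi i} \oint_{\gamma_1} G(w) \frac{dw}{z-w},
  \qquad z \text{ outside } \gamma_1.
\end{equation}
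Only the principal part of $G$ at $1$ contributes to this integral. To find it
we write
\begin{equation} \label{eq:key}
  u_0 A^N - r A^N F
  = u_0 \cdot A^N (I_2 - F) + (u_0 - r) A^{2N} \cdot A^{-N} F.
\end{equation}
Both terms on the right are $O((z-1)^N)$ as $z \to 1$, by Lemma \ref{lem:AF} (b)
and Proposition \ref{prop:recurrence} (b). Thus
\[ G(w) - \frac{r(w) A^N(w) F(w)}{w^{N/2} (w-1)^N} \]
has a removable singularity at $w=1$. It has no other singularities in the
right half-plane, because $\det A(w) = -w$ and the square root in
\eqref{eq:defF} do not vanish there. So \eqref{eq:cauchy} becomes
\[ G(z) = \frac{1}{2\pi i} \oint_{\gamma_1}
   \frac{w^{x'} e_{j'} A^{N-m'}(w) F(w)}{w^{N/2} (w-1)^N} \frac{dw}{z-w}. \]
We insert this in \eqref{eq:solution} and obtain for $z \in \gamma_{0,1}$,
\begin{multline} \label{eq:um}
  u_m(z) = - \chi_{m>m'} \, z^{x'} e_{j'} A^{m-m'}(z) \\
  + \frac{1}{2\pi i} \oint_{\gamma_1} \frac{dw}{z-w} \,
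    e_{j'} A^{N-m'}(w) F(w) A^{-N+m}(z)
    \frac{z^{N/2}(z-1)^N}{w^{N/2}(w-1)^N} \, w^{x'}.
\end{multline}

Now let $m+n=2x$ and $m'+n'=2x'$, so that $v' = (m',n'+j')$. By the definition
of the encoding, $K_N(m,n+j;m',n'+j')$ is component $j$ of
\[ \frac{1}{2\pi i} \oint_{\gamma_{0,1}} u_m(z) \frac{dz}{z^{x+1}}. \]
By \eqref{eq:um} this is the entry in row $j'$ and column $j$ of the right-hand
side of \eqref{eq:main}, with rows and columns numbered $0,1$. In view of
\eqref{eq:block} and Lemma \ref{lem:kernel}, the theorem is proved.
\end{proof}

\begin{remark}
The same computation gives $\mathbf M^{-1}$. For its row at the white square of
level $m'+\frac12$ and height $2x'+j'$, the source term $z^{x'} e_{j'} B$ in the
proof of Proposition \ref{prop:recurrence} becomes $z^{x'} e_{j'}$. Hence $r$
becomes $z^{x'} e_{j'} B^{-1} A^{-m'}$, which has no new poles since
$\det B = 1-z$. The effect on \eqref{eq:main} is a factor $B^{-1}(z)$ on the
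left of the first integrand and a factor $B^{-1}(w)$ on the left of the second.
\end{remark}

\subsection{A consistency check}

Take $N=2$ and $m=m'=3$. The $w$-integrand in \eqref{eq:main} then has a simple
pole at $1$, and for $3+n=2x$ the block $\mathbb K_2(3,n;3,n)$ is the
coefficient of $z^{x-1}$ in
\[ \frac{F(1)}{2(\alpha+\beta)} (z-1) A(z)
   = \frac{1}{2(\alpha+\beta)^2}
   \begin{pmatrix} \alpha & \alpha \\ \beta & \beta \end{pmatrix}
   \begin{pmatrix} 2\alpha z & \alpha(z+1) \\
   \beta z(z+1) & 2\beta z \end{pmatrix}. \]
The probabilities of a particle at $(3,0)$, $(3,1)$, $(3,2)$, $(3,3)$ are
therefore $1$, $1+2\alpha^2$, $1+2\beta^2$, $1$, each divided by
$2(\alpha+\beta)^2$. Their sum is $1$, as it must be, since level $2N-1$ always
carries exactly one particle.

\section{Proof of Theorem \ref{thm:levels}} \label{sec:levels}

\begin{proof}
Lemma \ref{lem:kernel} and Proposition \ref{prop:recurrence} hold with the same
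proofs if every power $A^k$ is replaced by $A_{0,k}$, and
$r = z^{x'} e_{j'} A_{0,m'}^{-1}$. We write $P = A_{0,N}$ and $Q = A_{N,2N}$,
and we first establish the two parts of Lemma \ref{lem:AF} in this setting.

Let $D_m = \diag(\alpha_m, \alpha_m^{-1})$ and $J = ((z+1) I_2 + 2S)/(z-1)$.
Then $A_m = D_m J S$, $SJ = JS$, and $S D_m = D_m^{-1} S$. Moving all factors
$S$ to the right, we find
\[ P S^{-N} = (D_0 J)(D_1^{-1} J)(D_2 J) \cdots, \]
with $N$ factors. Thus $PS^{-N}$ is analytic in $\mathbb C \setminus \{1\}$ and
bounded at infinity.

Each matrix $(z-1) A_m$ has positive entries at $z=1$. Hence $\tau = \tr(QP)$
has a pole of order exactly $2N$ at $1$, and $\widetilde F = QP/\tau$ is
analytic inside and on a small circle $\gamma_1$. Since $\det A_m = -z$, the
Cayley-Hamilton theorem gives $I_2 - \widetilde F = z^{2N} (QP)^{-1}/\tau$.
Both $P$ and $Q^{-1}$ have a pole of order at most $N$ at $1$, and so
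\begin{equation} \label{eq:estimates}
  P (I_2 - \widetilde F) = \frac{z^{2N} Q^{-1}}{\tau} = O((z-1)^N),
  \qquad Q^{-1} \widetilde F = \frac{P}{\tau} = O((z-1)^N).
\end{equation}

We now follow Section \ref{subsec:proof} with $G = u_0 P S^{-N}/(z-1)^N$. This
function is analytic in $\mathbb C \setminus \{1\}$ and vanishes at infinity, so
that \eqref{eq:cauchy} holds. In place of \eqref{eq:key} we have
\[ u_0 P - r P \widetilde F
   = u_0 \cdot P (I_2 - \widetilde F) + (u_0 - r) PQ \cdot Q^{-1} \widetilde F
   = O((z-1)^N). \]
Therefore, for $z$ outside $\gamma_1$,
\[ G(z) = \frac{1}{2\pi i} \oint_{\gamma_1}
   \frac{w^{x'} e_{j'} A_{m',N}(w) \widetilde F(w) S^{-N}(w)}{(w-1)^N}
   \frac{dw}{z-w}. \]
We substitute this in
$u_m = (z-1)^N G S^N A_{N,m} - \chi_{m>m'} z^{x'} e_{j'} A_{m',m}$ and take the
coefficient of $z^x$, which yields \eqref{eq:levels}.

We used only that $\widetilde F$ is analytic near $1$ and satisfies the two
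bounds in \eqref{eq:estimates}. If $\alpha_m = \alpha$ for all $m$, then $F$
has these properties as well, by Lemma \ref{lem:AF} (b).
\end{proof}

\end{document}
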